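# Irreversibility and the cost of weak entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in any fixed finite dimension, a full-rank state with geometric entanglement $G$ has entanglement cost $G\ln(1/G)+O(G)$, whereas only $O(G)$ can be distilled from it. The constants depend only on the dimensions and on the least eigenvalue. This determines the leading term of the cost of such states, bound entangled ones included. It also shows that the recoverable fraction of their entanglement vanishes at the separable boundary, even with catalysts. Without any rank assumption, the least cost of a state at trace distance $\epsilon$ from the separable states is $\epsilon^2\ln(1/\epsilon^2)+O(\epsilon^2)$.

---

Once a physical process is known to be irreversible, it is natural to ask how much is lost in it. Pure entangled states can be prepared from singlets and converted back at the same asymptotic rate [1]. Vidal and Cirac [2] proved that this fails for mixed states, by showing that a particular bound entangled state [3,4] has a positive entanglement cost. Yang *et al.* extended this to every bound entangled state [5]. Very recently it has been shown that the distillable entanglement $E_D$ is strictly smaller than the cost $E_C$ for every entangled state of full rank [6,7]. These results establish a gap but do not determine its size. In this Letter we determine it, to leading order, for all weakly entangled states of full rank.

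The main obstacle is that $E_C$ is the regularization of the entanglement of formation $E_F$ [8], which is not additive [9]. The cost is known for special families [10], and recent work has computed it for isotropic states and for all states in which one party holds a qubit [11]. For general states in higher dimensions only bounds are available. To our knowledge, the explicit lower bounds that apply to every entangled state are quadratic in the distance to the separable set [12,13], most recently with a dimension-independent coefficient [14]. Preparing the copies one by one costs more than this by a logarithmic factor. One could therefore hope that a collective preparation removes the logarithm.

We will show that it cannot even reduce its coefficient. To this end we prove that any entanglement witness gives a lower bound on $E_F$ that adds up over copies. Two choices of the witness yield the optimal form of the inequality $E_C>0$, and the leading term of $E_C$ for full-rank states. We then compare this cost with the yield of distillation, with and without catalysts.

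Let us first fix the setting. The systems $A$ and $B$ have finite dimensions $d_A,d_B\ge2$. Logarithms are natural, so that a singlet carries $\ln2$ units of entanglement. The letter $C$ denotes positive constants that depend only on $d_A,d_B$ and may change from line to line. The same applies to the constants in $O(\cdot)$. The rates $E_C$ and $E_D$ refer to local operations and classical communication (LOCC) with vanishing error. We write $E$ for the entropy of entanglement and $E_F$ for its convex roof, so that $E_C(\rho)=\lim_N E_F(\rho^{\otimes N})/N$ [8]. We quantify weak entanglement by

$$
\epsilon(\rho)=\min_\sigma\tfrac12\|\rho-\sigma\|_1,\qquad G(\rho)=1-\max_\sigma\|\sqrt\rho\sqrt\sigma\|_1^2 ,
$$

where $\sigma$ runs over separable states. The quantity $G$ is the geometric measure of entanglement: it equals the convex roof of $1-\lambda_{\max}$, where $\lambda_{\max}$ is the largest squared Schmidt coefficient [15].

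We call a Hermitian operator $W$ on $AB$ a *tight witness* if the minimum of $\langle a,b|W|a,b\rangle$ over normalized product vectors is zero. For $0<x<1$ we set

$$
L=\ln(1/x^2),\qquad K_x=L\,(xW+x^2W^2),\qquad K_0=0 .
$$

**Theorem 1:** Let $W$ be a tight witness with $\|W\|\le1$. For all finite-dimensional systems $A',B'$ and every state $\Omega$ of $AA'\!:\!BB'$,

$$
E_F(\Omega)\ge E_F(\Omega_{A'B'})-\mathrm{tr}(K_x\Omega_{AB})-Cx^2 . \tag{1}
$$

The constant does not depend on $A',B'$. Applying Eq. (1) to one copy after another therefore gives

$$
E_C(\rho)\ge-\mathrm{tr}(K_x\rho)-Cx^2 . \tag{2}
$$

*Proof:* We have $E_F(\Omega)\ge E_F(\Omega_{A'B'})$ and $-K_x\le xL<1$. By enlarging $C$ we may thus assume that $x$ is below a small constant depending only on $d_A,d_B$.

We pass to the Legendre transform of $E_F$, as in Refs. [16]. Fix a Hermitian operator $K'$ on $A'B'$ and define

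$$
\mathcal E(x)=\min_\Psi\big[E(\Psi)+\langle K_x\rangle_\Psi+\langle K'\rangle_\Psi\big],
$$

where $\Psi$ runs over pure states of $AA'BB'$. Measuring $A$ and $B$ in local bases does not increase $E$ on average and preserves the mean state of $A'B'$. Hence $\mathcal E(0)$ is also the minimum of $E+\langle K'\rangle$ over pure states of $A'B'$ alone.

It suffices to show that $\mathcal E(x)\ge\mathcal E(0)-Cx^2$. Indeed, averaging over an optimal decomposition of $\Omega$ then gives

$$
E_F(\Omega)+\mathrm{tr}(K_x\Omega_{AB})+Cx^2\ge\mathcal E(0)-\mathrm{tr}(K'\Omega_{A'B'}).
$$

Since $E_F$ is convex and continuous, the supremum of the right-hand side over $K'$ is $E_F(\Omega_{A'B'})$.

The function $\mathcal E$ is continuous at $0$ and locally Lipschitz for $x>0$. Wherever it is differentiable, its derivative is the expectation, in any minimizer, of

$$
dK_x/dx=(L-2)(W+2xW^2)+2xW^2 .
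$$

We will prove that every minimizer satisfies

$$
\langle W\rangle+2x\langle W^2\rangle\ge-Cx/L . \tag{3}
$$

Then $\mathcal E'(x)\ge-Cx$ almost everywhere, and integration completes the proof.

Let $|\Psi\rangle=\sum_i\sqrt{\lambda_i}\,|e_i,f_i\rangle$, with $\lambda_i>0$, be the Schmidt decomposition of a minimizer. Let $\omega$ be its reduced state on $AB$. For an operator $Z$ on $AB$ put

$$
c_{ij}(Z)=\sqrt{\lambda_i\lambda_j}\,\langle e_i,f_i|Z|e_j,f_j\rangle,\qquad
\nu_{ij}=\ln\frac{\lambda_i}{\lambda_j},\qquad m_{ij}=\min(\lambda_i,\lambda_j),
$$

so that $\langle Z\rangle=\sum_{ij}c_{ij}(Z)$. Below, $X$ acts on $A$ and $Y$ on $B$, with $X_{ij}=\langle e_i|X|e_j\rangle$ and $Y_{ij}=\langle f_i|Y|f_j\rangle$. Thus $c_{ij}(X\otimes Y)=\sqrt{\lambda_i\lambda_j}X_{ij}Y_{ij}$. We have

$$
\sum_{ij}\lambda_i|X_{ij}|^2\le\langle XX^\dagger\rangle,\qquad \sum_{ij}\lambda_j|X_{ij}|^2\le\langle X^\dagger X\rangle, \tag{4}
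$$

and likewise for $Y$. We call a local operator *admissible* if it has zero mean and norm at most one. The idea is to show that the correlations between $A$ and $B$ come from pairs with $|\nu_{ij}|\approx L$. Their size can then be read off from the stationarity of $\Psi$.

*(a) Local measurements.* As in Ref. [5], we compare the entanglement before and after a local measurement. Define

$$
Q(X)=\sum_{ij}m_{ij}\max(1,|\nu_{ij}|)\,|X_{ij}|^2 .
$$

Let $X$ be admissible and Hermitian, and measure $A$ with the Kraus operators $\sqrt{(1\pm X)/2}$. The outcomes are equiprobable and leave $BB'$ in the states $\xi\pm\Delta$. Here $\xi=\sum_i\lambda_i|f_i\rangle\langle f_i|$ and $\Delta_{ij}=\sqrt{\lambda_i\lambda_j}X_{ji}$. The mean entanglement decreases by

$$
\chi=\tfrac12[\phi(1)+\phi(-1)],\qquad \phi(s)=D(\xi+s\Delta\,\|\,\xi),
$$

where $D$ is the relative entropy. We have $\phi(0)=\phi'(0)=0$. For $|s|<1$ we have $\xi+s\Delta\le2\xi$, and therefore

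$$
\phi''(s)=\int_0^\infty\!\mathrm{tr}\big[\big(\Delta(\xi+s\Delta+r)^{-1}\big)^2\big]dr
\ge\int_0^\infty\!\mathrm{tr}\big[\big(\Delta(2\xi+r)^{-1}\big)^2\big]dr
=\frac12\sum_{ij}\frac{m_{ij}|\nu_{ij}|\,|X_{ij}|^2}{1-e^{-|\nu_{ij}|}} .
$$

Terms with $\nu_{ij}=0$ are defined by continuity. Since $t/(1-e^{-t})\ge\max(1,t)$ for $t\geq 0$, we get $\chi\ge Q(X)/4$.

Measuring $A$ and $B$ in local bases afterwards shows that $\mathcal E(0)\le E(\Psi)-\chi+\langle K'\rangle$. Next, use as a trial state a product zero of $W$ together with an optimal state of $A'B'$. This gives $\mathcal E(x)\le\mathcal E(0)+Lx^2$. Hence

$$
0\le\chi\le Lx^2-\langle K_x\rangle\le Ly^2,\qquad y\equiv\big(x^2-x\langle W\rangle\big)^{1/2}.
$$

Now $Q^{1/2}$ is a seminorm, and the same argument applies on $B$. Splitting into Hermitian and anti-Hermitian parts, we obtain for all admissible operators

$$
Q(X),\,Q(Y)\le16Ly^2 . \tag{5}
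$$

*(b) Size of the correlations.* Let $X,Y$ be admissible and write $c_{ij}=c_{ij}(X\otimes Y)$. If $|\nu_{ij}|\le L/2$, then $\sqrt{\lambda_i\lambda_j}\le x^{-1/2}m_{ij}$. Also, Eq. (5) gives $\sum_{|\nu_{ij}|>L/2}m_{ij}|Y_{ij}|^2\le32y^2$. The Cauchy–Schwarz inequality and Eqs. (4), (5) then yield

$$
\sum_{|\nu_{ij}|\le L/2}|c_{ij}|\le\frac{16Ly^2}{\sqrt x},\qquad
\sum_{\nu_{ij}>L/2}|c_{ij}|\le6y\langle XX^\dagger\rangle^{1/2},\qquad
\sum_{\nu_{ij}<-L/2}|c_{ij}|\le6y\langle X^\dagger X\rangle^{1/2}. \tag{6}
$$

The last two bounds also hold with $Y$ in place of $X$.

Let $\{|a\rangle\}$ and $\{|b\rangle\}$ be eigenbases of $\omega_A$ and $\omega_B$, with eigenvalues $\alpha_a$ and $\beta_b$. Put $\Gamma=\omega-\omega_A\otimes\omega_B$. The operator $X=|a\rangle\langle a'|-\delta_{aa'}\alpha_a$ is admissible, with $\langle XX^\dagger\rangle\le\alpha_a$ and $\langle X^\dagger X\rangle\le\alpha_{a'}$. Choosing $Y$ in the same way, we have $\langle X\otimes Y\rangle=\langle a',b'|\Gamma|a,b\rangle$. Thus

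$$
|\langle a',b'|\Gamma|a,b\rangle|\le\frac{16Ly^2}{\sqrt x}+6y\sqrt{\min(\alpha_a,\beta_b)}+6y\sqrt{\min(\alpha_{a'},\beta_{b'})} . \tag{7}
$$

Let $w=\mathrm{tr}[W(\omega_A\otimes\omega_B)]$, which is non-negative. Since $\langle W\rangle=w+\mathrm{tr}(W\Gamma)$, Eq. (7) gives

$$
y^2+xw=x^2-x\,\mathrm{tr}(W\Gamma)\le x^2+Cxy+C\sqrt x\,L\,y^2 .
$$

For small $x$ the last term is at most $y^2/2$. It follows that

$$
y\le Cx,\qquad w\le Cx . \tag{8}
$$

*(c) Concentration of the Schmidt ratios.* For admissible $X,Y$ we claim that

$$
\sum_{ij}|c_{ij}(X\otimes Y)|\;\big||\nu_{ij}|-L\big|\le Cx . \tag{9}
$$

If $|\nu_{ij}|=L+r$ with $r\ge0$, then

$$
r\sqrt{\lambda_i\lambda_j}=x\,re^{-r/2}\max(\lambda_i,\lambda_j)\le x(\lambda_i+\lambda_j).
$$

By Eq. (4), these terms contribute at most $2x$. If $|\nu_{ij}|=L-r$ with $r>0$, then $L\le(1+r)\max(1,|\nu_{ij}|)$, so that

$$
r\sqrt{\lambda_i\lambda_j}=\frac{m_{ij}}{x}\,re^{-r/2}\le\frac{C}{xL}\,m_{ij}\max(1,|\nu_{ij}|).
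$$

These terms contribute at most $C\sqrt{Q(X)Q(Y)}/(xL)$. By Eqs. (5) and (8), this is $O(x)$.

*(d) The relevant block of $W$.* Call a label $a$ or $b$ *heavy* if its eigenvalue is at least $L^{-2}$, and *light* otherwise. Let $\Pi$ project onto the vectors $|a,b\rangle$ with two heavy labels, and $\Pi'$ onto those with two light labels. With $W_+=\Pi'W\Pi$, we claim that

$$
\langle W\rangle=w+2\,\mathrm{Re}\langle W_+\rangle+O(x/L). \tag{10}
$$

To see this, expand $\mathrm{tr}(W\Gamma)=\sum\langle a,b|W|a',b'\rangle\langle a',b'|\Gamma|a,b\rangle$. By Eqs. (7) and (8), all matrix elements of $\Gamma$ are $O(x)$. They are $O(x/L)$ if each of the two pairs contains a light label.

Suppose instead that $a,a',b'$ are heavy. For a unit vector $|v\rangle$ in the span of the heavy vectors of $A$, the operator $W_v=\langle v|W|v\rangle$ on $B$ satisfies $0\le W_v\le1$. Moreover, $\omega_A\otimes\omega_B-L^{-4}|v,b'\rangle\langle v,b'|$ is a sum of tensor products of positive operators. Therefore

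$$
\|W_v|b'\rangle\|^2\le\langle b'|W_v|b'\rangle\le L^4w\le CxL^4 .
$$

Polarization in $v$ gives $\langle a,b|W|a',b'\rangle=O(\sqrt x\,L^2)=O(1/L)$. By symmetry this holds whenever at least three of the four labels are heavy, so all such terms are $O(x/L)$ as well.

The remaining terms have one heavy pair and one light pair. They add up to $\mathrm{tr}[(W_++W_+^\dagger)\Gamma]=2\,\mathrm{Re}\langle W_+\rangle$, which proves Eq. (10).

*(e) Stationarity.* For Hermitian $Z$ on $AB$, the variation $e^{isZ}|\Psi\rangle$ leaves $\langle K'\rangle$ unchanged. At $s=0$ we have $d\langle K_x\rangle/ds=i\langle[K_x,Z]\rangle$. First-order perturbation of the reduced state gives the familiar entangling rate [17],

$$
\frac{dE}{ds}=-i\sum_{ij}\ln\lambda_i\,[c_{ij}(Z)-c_{ji}(Z)]=-i\sum_{ij}\nu_{ij}c_{ij}(Z).
$$

Eigenvalues that vanish at $s=0$ are $O(s^2)$ and do not contribute to this derivative. Since $\Psi$ is a minimizer,

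$$
\sum_{ij}\nu_{ij}c_{ij}(Z)=\langle[K_x,Z]\rangle . \tag{11}
$$

By linearity this holds for every $Z$, and we apply it to $Z=W_+$.

The operator $W_+$ is a combination of at most $(d_Ad_B)^2$ products $X\otimes Y=|a\rangle\langle a'|\otimes|b\rangle\langle b'|$, with coefficients of modulus at most one. Here $a,b$ are light and $a',b'$ are heavy. The factors are admissible and $\langle XX^\dagger\rangle\le L^{-2}$. By Eqs. (6) and (8), each product therefore has $\sum_{\nu_{ij}>0}|c_{ij}|=O(x/L)$.

Now $|\nu+L|$ equals $\big||\nu|-L\big|$ for $\nu\le0$, and exceeds it by at most $2L$ for $\nu>0$. Together with Eq. (9), this shows that the left-hand side of Eq. (11) is $-L\langle W_+\rangle+O(x)$.

For the right-hand side we use $\|\Pi'\Psi\|\le\|(1-\Pi)\Psi\|\le\sqrt{d_A+d_B}/L$, which gives

$$
\langle[K_x,W_+]\rangle=Lx\big(\langle W\Pi'W\Pi\rangle-\langle\Pi'W\Pi W\rangle\big)+O(Lx^2)=Lx\langle W\Pi'W\rangle+O(x).
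$$

Hence $\langle W_+\rangle=-x\langle W\Pi'W\rangle+O(x/L)$. Inserting this in Eq. (10), and using $w\ge0$ and $\Pi'\le1$, we obtain Eq. (3). $\Box$

We now choose the witness according to the state.

**Theorem 2:** Every state satisfies

$$
E_C(\rho)\ge\epsilon^2\ln(1/\epsilon^2)-C\epsilon^2 . \tag{12}
$$

If $\rho\ge\mu\mathbb 1$ with $\mu>0$, and $d=\min(d_A,d_B)$, then

$$
G\ln\frac1G-\frac{CG}{\mu}\le E_C(\rho)\le E_F(\rho)\le G\ln\frac1G+G(1+\ln d). \tag{13}
$$

*Proof:* For Eq. (12) we may assume $0<\epsilon<1/2$, since otherwise the bound is trivial for $C\ge\ln4$. By the minimax theorem there is an operator $0\le M\le1$ with $\mathrm{tr}(M\rho)=k+\epsilon$, where $k$ is the maximum of $\mathrm{tr}(M\sigma)$ over separable states. Then $W=k-M$ is a tight witness with $\|W\|\le1$ and $\mathrm{tr}(W\rho)=-\epsilon$. The variance of $M$ is at most $1/4$, so $\mathrm{tr}(W^2\rho)\le1/4+\epsilon^2$. Equation (2) with $x=2\epsilon$ gives

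$$
E_C\ge(\epsilon^2-4\epsilon^4)\ln\frac1{4\epsilon^2}-C\epsilon^2 ,
$$

which implies Eq. (12).

The upper bound in Eq. (13) is elementary. A pure state with $1-\lambda_{\max}=g$ has $E\le h(g)+g\ln d$, where $h$ is the binary entropy. Average this over a decomposition that attains $G$. Then use the concavity of $h$ and $h(G)\le G\ln(1/G)+G$.

The lower bound is trivial if $G>\mu^2/4$, because then $\ln(1/G)\le4/\mu$. Let $0<G\le\mu^2/4$, and let $\sigma$ attain the maximum that defines $G$. The Fuchs–van de Graaf inequality [18] gives

$$
\|\rho-\sigma\|\le\tfrac12\|\rho-\sigma\|_1\le\sqrt G,\qquad\text{so that}\qquad\sigma\ge\tfrac\mu2\mathbb 1 . \tag{14}
$$

The operator $T=\rho^{1/2}(\rho^{1/2}\sigma\rho^{1/2})^{-1/2}\rho^{1/2}$ satisfies $T\sigma T=\rho$ and $\mathrm{tr}(\sigma T)=\kappa\equiv\sqrt{1-G}$. Moreover, $T/2$ is the gradient of $\mathrm{tr}(\rho^{1/2}\sigma\rho^{1/2})^{1/2}$ with respect to $\sigma$. The optimality of $\sigma$ thus implies that $V=\kappa-T$ is a tight witness. It obeys $\mathrm{tr}(\sigma V)=0$ and $\mathrm{tr}(\sigma V^2)=G$.

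Put $x=\|V\|$. By Eq. (14), $G\le x^2\le2G/\mu<1$. Furthermore,

$$
\mathrm{tr}[\rho(V+V^2)]=\mathrm{tr}[\sigma(\kappa-V)^2(V+V^2)]=(\kappa^2-2\kappa)G+O(xG)=-G+O(xG).
$$

We apply Eq. (2) to $W=V/x$. Since $xL<1$, this gives $E_C\ge G\ln(\mu/2G)-CG/\mu$, which implies the lower bound in Eq. (13). $\Box$

The coefficient of the leading term in Eq. (12) is optimal. The state $\sqrt{1-p}\,|0,0\rangle+\sqrt p\,|1,1\rangle$ has $E_C=h(p)$, and its distance to $|0,0\rangle$ shows that $\epsilon\le\sqrt p$. The witness $|0,1\rangle\langle0,1|+|1,0\rangle\langle1,0|-|0,0\rangle\langle1,1|-|1,1\rangle\langle0,0|$ shows that $\epsilon\ge\sqrt{p(1-p)}$. Hence $E_C=\epsilon^2\ln(1/\epsilon^2)+O(\epsilon^2)$ for these states.

Equation (13) says that Wootters' two-qubit formula, which can be written as $E_F=h(G)$ [19], gives the leading term of the cost in every dimension. In particular, $E_C/E_F\to1$ as $G\to0$ at fixed $\mu$. Some assumption on the spectrum is needed here. A singlet mixed, with weight $p$, with a locally orthogonal product state has $G=p/2$ and $E_C=p\ln2$.

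Let us apply these results to bound entanglement. Let $\rho_b$ be the two-qutrit state of Refs. [2,4], and consider $\rho_p=p\rho_b+(1-p)\mathbb 1/9$. These states have a positive partial transpose, so $E_D=0$ [3]. They are entangled precisely for $p>p_0$, for some $0<p_0<1$.

A hyperplane supporting the separable set at $\rho_{p_0}$ does not contain the interior point $\mathbb 1/9$. Thus $\sqrt G\ge\epsilon\ge(p-p_0)/C$ for $p>p_0$. Conversely, $\rho_{p_0}$ is separable and has full rank, so $G\le C(p-p_0)^2$ near $p_0$. As $p\downarrow p_0$, the cost is therefore of exact order

$$
E_C(\rho_p)\asymp(p-p_0)^2\ln\frac1{p-p_0}.
$$

With more symmetry the coefficient is explicit as well. Let $J$ be a real antisymmetric unitary $4\times4$ matrix. Consider the states on $\mathbb C^4\otimes\mathbb C^4$ that are invariant under $U\otimes U$ for all unitaries with $U^TJU=J$; these include the states of Breuer [20]. They are fixed by their weights $p_1,p_5,p_{10}$ on the vector $\sum_{kl}J_{kl}|k,l\rangle$, on the rest of the antisymmetric subspace, and on the symmetric subspace.

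A product vector $|a,b\rangle$ has $4p_1=|\langle a|J\bar b\rangle|^2$ and $2p_{10}-1=|\langle a|b\rangle|^2$, with $J\bar b\perp b$. Hence an invariant state is separable if and only if $p_{10}\ge1/2$ and $p_1\le p_5$. Partial transposition, followed by $J$ on $B$, exchanges $4p_1$ and $2p_{10}-1$. Consequently the states with

$$
(p_1,p_5,p_{10})=\Big(\frac18+\frac\eta4,\ \frac18-\frac{3\eta}4,\ \frac34+\frac\eta2\Big),\qquad0<\eta<\frac16,
$$

are bound entangled and have full rank. By concavity of the fidelity, the closest separable state can be taken to be invariant, and its first two weights are then equal. Maximizing over them gives $G=\frac12(\sqrt{p_1}-\sqrt{p_5})^2=\eta^2+O(\eta^3)$. Therefore, as $\eta\to0$,

$$
E_C=\eta^2\ln(1/\eta^2)+O(\eta^2),\qquad E_D=0 .
$$

We turn to states that may be distillable, and to catalytic protocols. We allow the parties to borrow any finite-dimensional state $\tau$, which may depend on the number of copies. They must return it with the same reduced state, but it may remain correlated with the output. We write $E_R(\rho)=\min_\sigma D(\rho\|\sigma)$ for the relative entropy of entanglement.

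**Theorem 3:** If $\rho\ge\mu\mathbb 1$ with $\mu>0$, then $E_D(\rho)\le E_R(\rho)\le CG/\mu$, and

$$
E_C(\rho)-E_D(\rho)=G\ln(1/G)+O(G/\mu). \tag{15}
$$

In particular, at fixed $\mu$ the ratio $E_D/E_C$ tends to zero at least as fast as $1/\ln(1/G)$ when $G\to0$. These statements remain true if catalysts are allowed in both processes.

*Proof:* The bound $E_D\le E_R$ is standard [21]. If $G\le\mu^2/4$, Eq. (14) gives

$$
E_R(\rho)\le\ln\mathrm{tr}(\rho^2\sigma^{-1})\le\mathrm{tr}[(\rho-\sigma)^2\sigma^{-1}]\le4G/\mu .
$$

Otherwise $E_R\le E_F\le CG/\mu$ by Eq. (13). Equation (15) now follows from Theorem 2.

Catalysts have recently been shown never to lower the cost [22]. For our bounds this also follows directly from Theorem 1. Suppose that $M$ singlets and $\tau$ are converted into a state $\Omega$ of $N$ pairs and the catalyst. With $\Omega_k$ the state of the $k$th pair, Eq. (1) gives

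$$
M\ln2+E_F(\tau)\ge E_F(\Omega)\ge E_F(\tau)-\sum_k\mathrm{tr}(K_x\Omega_k)-NCx^2 .
$$

The catalyst cancels, and Eq. (2) is recovered when the error vanishes.

For distillation we follow Ref. [23]. Piani's inequality [12] states that $E_R$ of two bipartite systems is at least the sum of two terms. One is $E_R$ of the second system. The other is the least relative entropy between the outcome statistics of the first system and of a separable state, for any fixed separable measurement.

Let $\Phi$ be the projector onto $M$ singlets. The test $\Phi+(1-\Phi)/(2^M+1)$ and its complement are separable. It accepts separable states with probability at most $2^{1-M}$. If $\rho^{\otimes N}\otimes\tau$ is converted into $M$ singlets with fidelity $1-\delta$, and $\tau$ is returned, we obtain

$$
NE_R(\rho)+E_R(\tau)\ge E_R(\tau)+(1-\delta)(M-1)\ln2-\ln2 .
$$

The catalytic yield is thus at most $E_R(\rho)$. $\Box$

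The loss cannot be avoided by replacing the singlet with another reference state. Let $\zeta$ be any fixed entangled state, possibly bound entangled, and let $R$ denote the optimal LOCC conversion rate. The cost and the regularized relative entropy $E_R^\infty$ are both asymptotic monotones [24], and $E_R^\infty(\zeta)>0$ [12,25]. Therefore

$$
R(\rho\to\zeta)\,R(\zeta\to\rho)\le\frac{E_C(\zeta)}{E_R^\infty(\zeta)}\,\frac{E_R(\rho)}{E_C(\rho)} ,
$$

and the right-hand side vanishes as $G(\rho)\to0$ at fixed $\mu$. Taking for $\rho$ the states $\rho_p$ above shows that even a cycle between two bound entangled two-qutrit states can return an arbitrarily small fraction of the copies.

In summary, we have determined the entanglement cost of full-rank states up to a correction of order $G/\mu$, in every finite dimension and without regularization. Near the separable boundary, neither collective preparation nor catalysis reduces its leading term, and no part of that term can be recovered by distillation. For arbitrary states we have found the optimal leading lower bound on the cost in terms of the distance to separability. Our correction terms depend on the local dimensions. It remains open whether Eq. (12) holds with an absolute constant, and whether $E_C$ and $E_F$ also agree at order $G$.
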